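\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\MM{\mathbf M}
\newcommand\QQ{\mathbf Q}
\newcommand\RR{\mathcal R}
\newcommand\unb{\mathbf 1}
\newcommand\III{\mathrm{III}}
\newcommand\Per{\operatorname{Per}}
\newcommand\supp{\operatorname{supp}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title[Von Neumann algebras of Poisson boundaries]{Von Neumann algebras of Poisson
boundaries of acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the type and the stable type of the Poisson boundary of a nondegenerate random
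walk of finite entropy on an acylindrically hyperbolic group. Both are $\III_\lambda$ for
parameters $\lambda>0$, which we compute from the Green function. No moment condition is
needed. For finitely supported walks on mapping class groups, and on a class of relatively
hyperbolic groups, we show that the type and the stable type are always $\III_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The action of a countable group on a nontrivial Poisson boundary is ergodic, amenable and of
type~III, so it defines an injective type~III factor. It is a well-known problem to say which
factors arise, and in particular whether type $\III_0$ can occur; see Avraham-Re'em and
Bj\"orklund \cite[Section~5]{AB}. For finitely supported walks on hyperbolic groups the answer
was found by Izumi, Neshveyev and Okayasu \cite{INO}: the Connes invariant is generated by
certain values of the Martin kernel, and the type is never $\III_0$. Together with
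\cite[Proposition~3.2]{GMM}, their formula gives type $\III_1$ if the group is not virtually
free. L.~Bowen \cite{LB} proved that quasiconformal measures on boundaries of hyperbolic groups
have nontrivial \emph{stable} ratio set, an invariant that enters the ergodic theorems of
\cite{BN}. These proofs use compactness of the boundary and uniform estimates on the measure.
For harmonic measures the estimates come from Ancona's inequality, which can fail on a
hyperbolic group for walks with exponential tails \cite{Go}.

Here we solve the type problem for all nondegenerate walks of finite entropy on all
acylindrically hyperbolic groups. We show that the Green function defines two closed subgroups
$\Delta\subseteq\Lambda$ of $\R$, that $\Delta\neq0$, and that $\exp\Lambda$ and $\exp\Delta$
are the positive parts of the ratio set and of the stable ratio set. So type $\III_0$ never
occurs, even after taking the product with an ergodic measure-preserving action. This covers
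mapping class groups, $\operatorname{Out}(F_n)$ and relatively hyperbolic groups. To our
knowledge it is new already for general walks with exponential tails on free groups.

For finitely supported walks we go further. On the mapping class group of a surface of genus
$g$ with $p$ punctures, $3g+p\ge5$, we prove that $\Delta=\R$. Thus the harmonic measure on
the space of projective measured foliations, which is the Poisson boundary by \cite{KM}, always
defines the injective $\III_1$ factor. The same holds for relatively hyperbolic groups with a
virtually nilpotent peripheral subgroup that is not virtually cyclic. The argument of
\cite{GMM} rests on continuity of the Martin kernel along a connected piece of the Gromov
boundary. We use a convexity property of the Green function along a Dehn twist instead.

One step of our proof is related to the work of Laca, Larsen, Neshveyev, Sims and Webster \cite{LLNSW} on
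KMS states of higher-rank graphs. They obtain the Connes invariant of an orbit equivalence
relation on a path space from the subrelation given by changing finitely many edges of a path.
That subrelation is ergodic up to a periodicity, which they record in a group of periods. This
suggests changing sample paths, and we make one change at a very late time. The new difficulty is
that many paths lead to the same boundary point, so the effect of the change on the
Radon--Nikodym cocycle need not stay bounded. It does when the Na\"im kernel of the walk is
finite, and we deduce that finiteness from finite entropy. Changes of this kind go back to
R.~Bowen \cite{RB}, and the device of comparing two Radon--Nikodym derivatives of one group
element to eliminate a measure-preserving action is from \cite{LB}. Our two groups are analogues
of those of Parry and Schmidt \cite{PS} for Markov shifts.

Section~\ref{sec:prelim} contains the background. In Section~\ref{sec:main} we state
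Theorem~\ref{thm:main} and construct the Na\"im kernel. In Section~\ref{sec:S} we compute the
Connes invariant when this kernel is finite; that section applies to arbitrary countable
groups. Section~\ref{sec:shadows} proves finiteness of the kernel and nontriviality of $\Delta$
by counting shadows. Section~\ref{sec:twist} gives a criterion for $\Delta=\R$. In
Section~\ref{sec:class} we check the criterion, complete the proof and give examples.

\section{Random walks and their boundaries}\label{sec:prelim}

Let $\Gamma$ be a countable group. A probability measure $\mu$ on $\Gamma$ is
\emph{nondegenerate} if its support generates $\Gamma$ as a semigroup. Its \emph{entropy} is
$H(\mu)=-\sum_g\mu(g)\log\mu(g)$. We write $\mu^n$ for the convolution powers and put
$\check\mu(g)=\mu(g^{-1})$. We always assume that $\mu$ is nondegenerate and that the Green
function $G(g,h)=\sum_{n\ge0}\mu^n(g^{-1}h)$ is finite, as it is when $\Gamma$ is nonamenable.

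Let $(g_j)_{j\in\Z}$ be independent with law $\mu$, and define $(w_j)_{j\in\Z}$ by $w_0=e$ and
$w_j=w_{j-1}g_j$. Then $(w_n)_{n\ge0}$ and $(w_{-m})_{m\ge0}$ are independent random walks with
step distributions $\mu$ and $\check\mu$. Their Poisson boundaries, that is, the spaces of
ergodic components of the time shift on paths, are denoted by $(B,\nu)$ and
$(\check B,\check\nu)$. We write $\xi\in B$ and $\eta\in\check B$ for the boundary points of
the two walks. Put
\[
K(g,\xi)=\frac{dg\nu}{d\nu}(\xi),\qquad \beta(g,\xi)=\log K(g^{-1},\xi),
\]
and define $\check K$ and $\check\beta$ in the same way. We use the following standard facts.
\begin{itemize}
\item[(B1)] For a.e.\ $\xi$ the function $K(\cdot,\xi)$ is positive and $\mu$-harmonic, and
$K(gh,\xi)=K(g,\xi)K(h,g^{-1}\xi)$. Almost surely $G(g,w_n)/G(e,w_n)\to K(g,\xi)$. Conditioned
on $\xi$, the walk is a Markov chain with transition probabilities
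$\mu(g^{-1}h)K(h,\xi)/K(g,\xi)$. See \cite[Section~24]{Wo} and \cite{K00}.
\item[(B2)] The action on $B$ is amenable \cite{Zi}.
\item[(B3)] Every bounded equivariant measurable map from $\check B\times B$ to a separable
unitary representation of $\Gamma$ is essentially constant \cite{K03}.
\end{itemize}
By (B3), the actions on $B$, $\check B$ and $\check B\times B$ are ergodic. Moreover, if $Z$ is
a probability-measure-preserving (pmp) $\Gamma$-space, then every bounded invariant function on
$B\times Z$ depends only on the second variable. Harmonicity gives
\begin{equation}\label{eq:harnack}
\mu^n(g^{-1})\le K(g,\xi)\le\mu^n(g)^{-1}\qquad\text{for all $n$ and $g$.}
\end{equation}

For a pmp $\Gamma$-space $(Z,\zeta)$, the Maharam extension of $B\times Z$ is the action
\[
g(\xi,z,t)=(g\xi,gz,t+\beta(g,\xi))\quad\text{on }B\times Z\times\R.
\]
Let $\Per(B\times Z)$ be the closed group of all $s\in\R$ such that every bounded invariant
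function is fixed by the translation $t\mapsto t+s$. If $Z$ is ergodic, then the orbit
equivalence relation $\RR$ of $B\times Z$ defines a factor $W^*(\RR)$. Its Connes invariant is
the ratio set of the action, and
\[
S(W^*(\RR))\cap(0,\infty)=\exp\Per(B\times Z);
\]
see \cite{FM,Sc}. The type is $\III_1$ if $\Per(B\times Z)=\R$, and $\III_\lambda$ if
$\Per(B\times Z)=\Z\log\lambda$ with $0<\lambda<1$. The \emph{stable type} of $B$ is read off in
the same way from the intersection of the groups $\Per(B\times Z)$ over all ergodic $Z$.

Let $X$ be a countable connected graph, and put
$(x|y)_q=\frac12(d(x,q)+d(y,q)-d(x,y))$. The graph is \emph{$\delta$-hyperbolic} if
$(x|z)_q\ge\min\{(x|y)_q,(y|z)_q\}-\delta$ for all vertices. An action of $\Gamma$ on $X$ is
\emph{acylindrical} if for every $\varepsilon$ there are $R(\varepsilon)$ and $N(\varepsilon)$
with the following property: given two vertices at distance at least $R(\varepsilon)$, at most
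$N(\varepsilon)$ elements of $\Gamma$ move both of them by at most $\varepsilon$. The group
$\Gamma$ is \emph{acylindrically hyperbolic} if it is not virtually cyclic and has an
acylindrical action with unbounded orbits on such a graph. It is then nonamenable, fixes no
point of $\partial X$, and contains infinitely many independent loxodromic elements \cite{Os}.

Fix a vertex $o$, and write $|x|=d(o,x)$, $|g|=|go|$ and $(x|y)=(x|y)_o$. By
\cite[Theorem~1.1]{MT}, the sequences $w_no$ and $w_{-m}o$ almost surely converge to points of
$\partial X$. This gives equivariant maps $\pi\colon B\to\partial X$ and
$\check\pi\colon\check B\to\partial X$. They are isomorphisms when $H(\mu)<\infty$
\cite{CFFT}, but we do not use this.

\section{The main result, and the Na\"im kernel}\label{sec:main}

For $g\in\Gamma$ consider the random variable
\begin{equation}\label{eq:sigma}
\sigma_g=\lim_{m\to\infty}\lim_{n\to\infty}\log\frac{G(w_{-m},gw_n)}{G(w_{-m},w_n)}.
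\end{equation}
Suppose that these limits exist and are finite. Let $\Lambda$ be the closed subgroup of $\R$
generated by the essential values of all the $\sigma_g$. Let $\Delta\subseteq\Lambda$ be the
closed subgroup generated by the differences of two essential values of the same $\sigma_g$. We
call $\Delta$ the \emph{group of periods} of the walk.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable acylindrically hyperbolic group and $\mu$ a nondegenerate
probability measure on $\Gamma$ of finite entropy.
\begin{enumerate}
\item The limits \eqref{eq:sigma} exist and are finite almost surely, and $\Delta\ne0$.
\item We have $\Per(B)=\Lambda$. For every ergodic pmp $\Gamma$-space $Z$ we have
$\Per(B\times Z)\supseteq\Delta$, with equality for some $Z$. In particular, the factors defined
by $B$ and by all the spaces $B\times Z$ are injective of type $\III_\lambda$ for various
$\lambda\in(0,1]$, and the stable type of $B$ is given by $\Delta$.
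\item Suppose that $\mu$ is finitely supported and that one of the following holds.
\begin{enumerate}
\item $\Gamma$ is the mapping class group of an orientable surface of genus $g$ with $p$
punctures, and $3g+p\ge5$.
\item $\Gamma$ is finitely generated and hyperbolic relative to finitely many proper subgroups.
One of these is not virtually cyclic and has a finite-index subgroup with a central element of
infinite order.
\end{enumerate}
Then $\Delta=\R$, so the type and the stable type of $B$ are $\III_1$.
\end{enumerate}
\end{theorem}

The proof ends in Section~\ref{sec:class}. We begin with the kernel of Na\"im \cite{Na}, which
exists on any group if it is allowed to be infinite. The construction is the classical time
reversal argument of Doob and Hunt \cite{Hu}. For the invariant measure under Ancona's
inequality, see \cite{K94}.

\begin{proposition}\label{prp:naim}
There is a measurable function $\Theta\colon\check B\times B\to[G(e,e)^{-1},\infty]$ such that
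almost surely
\begin{equation}\label{eq:naim}
\Theta(\eta,\xi)=\lim_{m\to\infty}\frac{K(w_{-m},\xi)}{G(w_{-m},e)}.
\end{equation}
It is either finite a.e.\ or infinite a.e. If it is finite, put $\Phi=\log\Theta$. Then
\begin{equation}\label{eq:equiv}
\Phi(g\eta,g\xi)=\Phi(\eta,\xi)-\check\beta(g,\eta)-\beta(g,\xi),
\end{equation}
so the measure $\theta=\Theta\cdot(\check\nu\times\nu)$ is $\Gamma$-invariant. Moreover, the
limits \eqref{eq:sigma} exist and
\begin{equation}\label{eq:sigmaRN}
\sigma_g(\eta,\xi)=\Phi(\eta,g\xi)-\Phi(\eta,\xi)+\beta(g,\xi)
=\log\frac{d\,\theta\circ(\id\times g)}{d\theta}(\eta,\xi).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi$ and put $f(y)=K(y,\xi)/G(y,e)$. The probability of hitting $e$ from $y$ is
$G(y,e)/G(e,e)$, so harmonicity of $K(\cdot,\xi)$ gives $f\ge G(e,e)^{-1}$.

Let $D\ni e$ be a finite set, and let $\ell$ be the last $m\ge0$ with $w_{-m}\in D$. Read
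backwards from time $\ell$, the sequence $(w_{-m})_{0\le m\le\ell}$ is a killed Markov chain
with transition kernel $\mu(y^{-1}y')G(y',e)/G(y,e)$. The function $f$ is harmonic for this
kernel, so its values along the chain form a nonnegative martingale. The expected number of
upcrossings of an interval $[a,b]$ is therefore at most $a/(b-a)$, independently of $D$. Letting
$D$ increase to $\Gamma$, we see that $f(w_{-m})$ converges almost surely in $[0,\infty]$. The
upper limit of $f$ along a path is invariant under the time shift and jointly measurable in the
path and $\xi$. So it defines a function $\Theta$ satisfying \eqref{eq:naim}.

By (B1) for $\mu$ and $\check\mu$,
\[
K(gw_{-m},g\xi)=\frac{K(w_{-m},\xi)}{K(g^{-1},\xi)}\qquad\text{and}\qquad
\frac{G(gw_{-m},e)}{G(w_{-m},e)}\to\check K(g^{-1},\eta).
\]
Hence $\Theta(g\eta,g\xi)\check K(g^{-1},\eta)K(g^{-1},\xi)=\Theta(\eta,\xi)$. This gives
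\eqref{eq:equiv}, and it gives the dichotomy because $\check B\times B$ is ergodic. Finally, by
(B1) the ratio in \eqref{eq:sigma} tends to $K(g^{-1},\xi)K(w_{-m},g\xi)/K(w_{-m},\xi)$ as
$n\to\infty$. Now let $m\to\infty$ and use \eqref{eq:naim}.
\end{proof}

It follows from \eqref{eq:sigmaRN} and the invariance of $\theta$ that
\begin{equation}\label{eq:cocycle}
\sigma_{gh}(\eta,\xi)=\sigma_g(\eta,h\xi)+\sigma_h(\eta,\xi),\qquad
\sigma_{hgh^{-1}}(h\eta,h\xi)=\sigma_g(\eta,\xi).
\end{equation}

\section{The Connes invariant of a boundary with finite Na\"im kernel}\label{sec:S}

In this section $\Gamma$ is any countable group, and we assume only that $\Theta$ is finite. We
first show that modulo $\Delta$ the Radon--Nikodym cocycle reduces to a homomorphism. This
resembles the Frobenius analysis in \cite[Section~6]{LLNSW}.

\begin{lemma}\label{lem:split}
Let $\Pi$ be a closed subgroup of $\R$ such that
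$\sigma_g(\eta,\xi)-\sigma_g(\eta,\xi')\in\Pi$ for all $g$ and a.e.\ $(\eta,\xi,\xi')$. Then
there are measurable functions $u\colon\check B\to\R$ and $v\colon B\to\R$, and a homomorphism
$\chi\colon\Gamma\to\R/\Pi$, such that a.e., modulo $\Pi$,
\[
\Phi(\eta,\xi)\equiv u(\eta)+v(\xi),\qquad
\sigma_g(\eta,\xi)\equiv\beta(g,\xi)+v(g\xi)-v(\xi)\equiv\chi(g).
\]
Consequently $\Delta$ is the smallest such subgroup $\Pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and \eqref{eq:sigmaRN},
\[
\sigma_g(\eta,\xi)=\Phi(g^{-1}\eta,\xi)-\Phi(\eta,\xi)-\check\beta(g,g^{-1}\eta).
\]
So for a.e.\ $(\xi,\xi')$ the map $\eta\mapsto\Phi(\eta,\xi)-\Phi(\eta,\xi')+\Pi$ is
$\Gamma$-invariant, hence essentially constant. For generic $\eta_0$ and $\xi_0$ we may then
take $u(\eta)=\Phi(\eta,\xi_0)$ and $v(\xi)=\Phi(\eta_0,\xi)-\Phi(\eta_0,\xi_0)$. Substituting
in \eqref{eq:equiv} gives
\[
\beta(g,\xi)+v(g\xi)-v(\xi)\equiv-\check\beta(g,\eta)-u(g\eta)+u(\eta).
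\]
The two sides depend on different variables, so they equal a constant $\chi(g)$, which is
additive by the cocycle identity. Now \eqref{eq:sigmaRN} gives $\sigma_g\equiv\chi(g)$, and
hence $\Delta\subseteq\Pi$. The group $\Delta$ itself satisfies the hypothesis by definition.
\end{proof}

\begin{proposition}\label{prp:periods}
For every pmp $\Gamma$-space $(Z,\zeta)$ we have $\Delta\subseteq\Per(B\times Z)$.
\end{proposition}

\begin{proof}
Let $E=L^1(Z\times\R,\zeta\times e^{-|t|}dt)$. The group $\Gamma$ acts isometrically on $E$
through $Z$. This action commutes with the translations $(\tau_sf)(z,t)=f(z,t-s)$, which are
strongly continuous and satisfy $\|\tau_s\|\le e^{|s|}$. Let $\varphi$ be a bounded invariant
function on $B\times Z\times\R$. Define a bounded map $\Psi\colon\check B\times B\to E$ by
$\Psi(\eta,\xi)(z,t)=\varphi(\xi,z,t-\Phi(\eta,\xi))$. By \eqref{eq:sigmaRN}, invariance of
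$\varphi$ means that
\begin{equation}\label{eq:Psi}
\Psi(\eta,h\xi)=\tau_{\sigma_h(\eta,\xi)}\,h\Psi(\eta,\xi)\qquad\text{for }h\in\Gamma.
\end{equation}

Let $\Psi_n=\int\Psi(\eta,w_n\xi')\,d\nu(\xi')$. This is the conditional expectation of
$\Psi(\eta,\xi)$ given $(g_j)_{j\le n}$, so $\EE\|\Psi_n-\Psi(\eta,\xi)\|\to0$ by martingale
convergence. Let $\xi'$ and $\xi''$ have law $\nu$ and be independent of each other and of the
walk. Given $(g_j)_{j\le n}$, the points $w_n\xi'$ and $\xi$ have the same law. Fix
$g\in\Gamma$. By \eqref{eq:harnack} the law of $g\xi'$ has bounded density with respect to
$\nu$. Therefore
\begin{equation}\label{eq:mart}
\EE\|\Psi(\eta,w_n\xi')-\Psi_n\|\to0\qquad\text{and}\qquad
\EE\|\Psi(\eta,w_ng\xi')-\Psi_n\|\to0.
\end{equation}

Inserting $g$ into the path at time $n$ moves the boundary point by $h_n=w_ngw_n^{-1}$. By
\eqref{eq:cocycle},
\[
s_n':=\sigma_{h_n}(\eta,w_n\xi')=\sigma_g(w_n^{-1}\eta,\xi').
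\]
The point $w_n^{-1}\eta$ is the image of $\eta$ under the $n$th power of the Bernoulli shift on
the increments. In particular, the law of $s_n'$ does not depend on $n$. So \eqref{eq:Psi} and
\eqref{eq:mart} give
\[
\|\tau_{-s_n'}\Psi_n-h_n\Psi_n\|\to0\quad\text{in probability.}
\]
The same holds for $s_n''=\sigma_g(w_n^{-1}\eta,\xi'')$, with the same element $h_n$. We can
therefore eliminate $h_n$. With $s_n=s_n'-s_n''$ we obtain
\[
\|\tau_{s_n}\Psi(\eta,\xi)-\Psi(\eta,\xi)\|\to0\quad\text{in probability.}
\]

The Bernoulli shift is mixing, so the law of the pair $(\Psi(\eta,\xi),s_n)$ converges weakly to
the product of the laws of $\Psi(\eta,\xi)$ and $s_0$. The function
$(f,s)\mapsto\min\{1,\|\tau_sf-f\|\}$ is bounded and continuous, so its integral for this product
measure is zero. Hence every essential value $s$ of $s_0$ satisfies
$\tau_s\Psi(\eta,\xi)=\Psi(\eta,\xi)$ a.e. Since $\Psi(\eta,\xi)$ is a translate of
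$\varphi(\xi,\cdot,\cdot)$, translation by $s$ fixes $\varphi$. As
$s_0=\sigma_g(\eta,\xi')-\sigma_g(\eta,\xi'')$, we have shown that $\Per(B\times Z)$ satisfies
the hypothesis of Lemma~\ref{lem:split}.
\end{proof}

\begin{theorem}\label{thm:S}
Suppose that $\Theta$ is finite and $\Delta\ne0$. Then $\Per(B)=\Lambda$, and
$\Per(B\times Z)=\Delta$ for some ergodic pmp $\Gamma$-space $Z$.
\end{theorem}

\begin{proof}
Take $v$ and $\chi$ from Lemma~\ref{lem:split} with $\Pi=\Delta$. The group $\R/\Delta$ is
compact, and the closure of $\chi(\Gamma)$ in it is $\Lambda/\Delta$. Let $\Gamma$ act on
$Z\times\R/\Delta$ by $g(z,s)=(gz,s+\chi(g))$. This is a pmp action.

By Proposition~\ref{prp:periods}, a bounded invariant function on $B\times Z\times\R$ has the
form $\psi(\xi,z,t+v(\xi)+\Delta)$. By Lemma~\ref{lem:split}, its invariance is equivalent to
that of $\psi$ on $B\times Z\times\R/\Delta$. By (B3), $\psi$ does not depend on its first
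variable. So the invariant functions of the Maharam extension are identified with the invariant
functions on $Z\times\R/\Delta$, and the identification respects translations.

If $Z$ is a point, these are the functions on $\R/\Lambda$, so $\Per(B)=\Lambda$. Now let
$Z=\Lambda/\Delta$, with $\Gamma$ acting ergodically through $\chi$. Then every function of
$s-z\in\R/\Delta$ is invariant, so $\Per(B\times Z)=\Delta$.
\end{proof}

\section{Shadows and entropy}\label{sec:shadows}

From now on $\Gamma$ is acylindrically hyperbolic and $X$ is as in Section~\ref{sec:prelim}.
Choose loxodromic elements $f_1,f_2,f_3$ with distinct attracting points. Choose an integer
$r\ge\max\{1,2\delta\}$ such that $(f_i^ko|f_j^ko)\le r$ for $i\ne j$ and all large $k$. Any
larger $r$ will also do. Fix an integer $R\ge\max\{10r,R(14r)\}$, and put $N=N(14r)$.

For a large fixed $k$, let $p_i$ be the vertex at distance $R$ from $o$ on a geodesic from $o$
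to $f_i^ko$. Then $(p_i|p_j)\le r$ for $i\ne j$. Put
\[
V_i=\{y\in X\mid(y|p_i)\ge R-r\}.
\]
If $k$ is large enough, the attracting point of $f_i$ has an open neighbourhood
$O_i\subseteq\partial X$ such that every sequence $(y_n)$ converging to a point of $O_i$
eventually satisfies $(y_n|f_i^ko)\ge R$. Hence
\begin{equation}\label{eq:deep}
(y_n|p_i)\ge R-\delta,\quad\text{and so }y_n\in V_i,\quad\text{for large }n.
\end{equation}
Put $U_i=\pi^{-1}(O_i)$ and $\check U_i=\check\pi^{-1}(O_i)$.

\begin{lemma}\label{lem:cover}
For each $i$, two translates of $O_i$ cover $\partial X$. In particular, $\nu(U_i)>0$ and
$\check\nu(\check U_i)>0$.
\end{lemma}

\begin{proof}
Choose $h\in\Gamma$ that moves the repelling point of $f_i$, and a neighbourhood $O'$ of that
point with $O'\cap hO'=\emptyset$. By north--south dynamics,
$\partial X\setminus O'\subseteq f_i^{-n}O_i$ for large $n$. So $f_i^{-n}O_i$ and $hf_i^{-n}O_i$
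cover $\partial X$.
\end{proof}

Call $i$ \emph{admissible} for $g\in\Gamma$ if $(g^{-1}o|p_i)\le2r$. Since $(p_i|p_j)\le r$ for
$i\ne j$, hyperbolicity shows that at least two indices are admissible for each $g$.

\begin{lemma}\label{lem:geom}
Let $i$ be admissible for $g$.
\begin{enumerate}
\item We have $(go|gp_i)\ge|g|-2r$, and $(gp_i|gp_j)\le|g|+r$ for $j\ne i$.
\item If $y\in gV_i$, then $(y|go)\ge|g|-3r$ and $(y|gp_i)\ge|g|+R-6r$.
\item Given $y$, $i$ and $\ell$, there are at most $N$ elements $g$ such that $|g|=\ell$, the
index $i$ is admissible for $g$, and $y\in gV_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility says that $(o|gp_i)_{go}\le2r$. This gives the first inequality in (1), and also
$|gp_i|\ge|g|+R-4r$. The second inequality holds because $|gp_i|,|gp_j|\le|g|+R$ and
$d(p_i,p_j)\ge2R-2r$.

In (2) we have $(y|gp_i)_{go}\ge R-r$, so hyperbolicity gives $(o|y)_{go}\le3r$. This is the
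first inequality. It also gives $|y|\ge|g|+d(go,y)-6r$. Since
$d(y,gp_i)\le d(go,y)-R+2r$, the second inequality follows from the lower bound on $|gp_i|$.

If $g$ and $h$ are as in (3), then (2) gives $(go|ho)\ge\ell-4r$ and
$(gp_i|hp_i)\ge\ell+R-7r$. So $g^{-1}h$ moves both $o$ and $p_i$ by at most $14r$, and
acylindricity applies.
\end{proof}

The next estimate is modelled on the decomposition of a tree into heavy and light edges
\cite{ST}. Its point is that the bound involves the cardinality of $F$ and not its diameter.

\begin{proposition}\label{prp:count}
For every nonempty finite set $F\subseteq\Gamma$,
\[
\sum_{g\in F}\min_i\nu(gU_i)\le27rN(1+\log_2|F|).
\]
\end{proposition}

\begin{proof}
Put $F(g,i)=\{h\in F\mid(ho|gp_i)\ge|g|+3r\}$. For each $g\in F$ choose distinct admissible
indices $i(g)$ and $j(g)$ with $|F(g,i(g))|\le|F(g,j(g))|$. These two sets are disjoint by
Lemma~\ref{lem:geom}(1).

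Fix $y\in X$ and put $F_s=\{h\in F\mid(ho|y)\ge s\}$. Suppose that $g\in F$ and
$y\in gV_{i(g)}$. Since $R\ge10r$, the second inequality of Lemma~\ref{lem:geom}(2) gives
$F_{|g|+4r}\subseteq F(g,i(g))$. If $l\in\{i(g),j(g)\}$ and $h\in F(g,l)$, then
\[
(ho|y)\ge\min\{(ho|gp_l),(gp_l|go),(go|y)\}-2\delta\ge|g|-5r.
\]
So $F_{|g|-5r}$ contains $F(g,i(g))$ and $F(g,j(g))$. It also contains $g$. Therefore
\[
|F_{|g|-5r}|\ge\max\{1,\,2|F_{|g|+4r}|\}.
\]
It follows that if $m$ such elements $g$ have lengths differing pairwise by at least $9r$, then
$|F|\ge2^{m-1}$. Hence their lengths take at most $9r(1+\log_2|F|)$ values. By
Lemma~\ref{lem:geom}(3), each value is taken at most $3N$ times.

Thus no vertex lies in more than $27rN(1+\log_2|F|)$ of the sets $gV_{i(g)}$, $g\in F$. Applying
this to $w_no$ for large $n$ and using \eqref{eq:deep}, we get the same bound for almost every
$\xi$ and the sets $gU_{i(g)}$. Now integrate over $\xi$.
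\end{proof}

\begin{proposition}\label{prp:finite}
If $H(\mu)<\infty$, then
\begin{equation}\label{eq:int}
\int_{\check B}\Big(\min_i\int_{U_i}\Theta(\eta,\xi)\,d\nu(\xi)\Big)\,d\check\nu(\eta)<\infty.
\end{equation}
Moreover, $\Theta$ is finite and $\Delta\ne0$.
\end{proposition}

\begin{proof}
Put $y_m=w_{-m}^{-1}=g_{-m+1}\cdots g_0$, which has law $\mu^m$, and let
\[
Y_m=\min_i\frac{\nu(y_mU_i)}{G(e,y_m)}=\min_i\int_{U_i}\frac{K(w_{-m},\xi)}{G(w_{-m},e)}\,d\nu(\xi).
\]
By \eqref{eq:naim} and Fatou's lemma, the integrand in \eqref{eq:int} is almost surely at most
$\liminf_mY_m$.

Let $F_n$ be the set of $g$ such that $\mu^m(g)\ge e^{-(H(\mu)+1)n}$ for some $1\le m\le n$.
Then $|F_n|\le ne^{(H(\mu)+1)n}$. We have $\mu^m(y_m)\ge\prod_{j=0}^{m-1}\mu(g_{-j})$. So by the
law of large numbers, almost surely $y_1,\dots,y_n\in F_n$ for all large $n$. Since
$\sum_m\PP(y_m=g)\le G(e,g)$, Proposition~\ref{prp:count} gives
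\[
\EE\sum_{m=1}^nY_m\unb_{F_n}(y_m)\le\sum_{g\in F_n}\min_i\nu(gU_i)=O(n).
\]
By Fatou's lemma again,
\[
\EE\liminf_mY_m\le\EE\liminf_n\frac1n\sum_{m=1}^nY_m\unb_{F_n}(y_m)<\infty.
\]
This proves \eqref{eq:int}. By Lemma~\ref{lem:cover}, $\Theta$ is finite on a set of positive
measure, and hence a.e.

Suppose that $\Delta=0$. By Lemma~\ref{lem:split} we have $\Theta=e^ue^v$, and the measure
$\nu'=e^v\nu$ satisfies $\nu'\circ g=e^{\chi(g)}\nu'$. By \eqref{eq:int}, $\nu'(U_i)<\infty$ for
some $i$. So $\nu'$ is finite by Lemma~\ref{lem:cover}, and then $\chi=0$. An amenable action of
a nonamenable group preserves no finite measure in its class, so this contradicts (B2).
\end{proof}

\section{Twisting along a central element}\label{sec:twist}

In this section $\Gamma$ is finitely generated, with word length $\|\cdot\|$. Suppose that we
are given subgroups $A\subseteq C$ of the stabiliser of $o$, and an element $t\in A$ of infinite
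order that is central in $C$, with $[A:\langle t\rangle]=\infty$. Suppose also that
$\varrho\colon\Gamma\times\Gamma\to[0,\infty)$ is a symmetric function that satisfies the
triangle inequality and is invariant under left multiplication by $C$. We assume that for some
$M\ge1$:
\begin{itemize}
\item[(T1)] $\varrho(e,a)\ge\|a\|/M-M$ for all $a\in A$;
\item[(T2)] for each $g\in\Gamma$, the set $\{y\mid\varrho(y,yg)>M\}$ is contained in finitely
many cosets $Cy$; and
\item[(T3)] $\varrho(y,y')\le M$ whenever $(yo|y'o)\ge M$.
\end{itemize}

\begin{theorem}\label{thm:twist}
Under these hypotheses, $\Delta=\R$ for every finitely supported nondegenerate $\mu$.
\end{theorem}

By Propositions~\ref{prp:finite} and~\ref{prp:periods} and Theorem~\ref{thm:S}, the group
$\Delta$ depends only on the $\Gamma$-space $B$. Replacing $\mu$ by a convolution power of
$\mu_1=(\delta_e+\mu)/2$ does not change the bounded harmonic functions, because
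$\|\mu_1^{n+1}-\mu_1^n\|_1\to0$. So it does not change $B$, and we may assume that $\mu(e)>0$
and $\mu(t)>0$.

We use the natural measure on unparametrised two-sided paths \cite{Hu}. Let $\QQ$ be the sum
over $y\in\Gamma$ of the laws of $(yw_j)_{j\in\Z}$. It is invariant under $\Gamma$ and under the
time shift. By transience we can select one time on almost every path $\gamma$, measurably and
compatibly with the shift. For a shift-invariant set of paths, let $\MM$ be the $\QQ$-measure of
those members whose selected time is~$0$. Suppose that some times are marked on each path, again
compatibly with the shift, and that $n(\gamma)$ is their number. Shift invariance of $\QQ$ gives
\begin{equation}\label{eq:mark}
\int\varphi\,n\,d\MM=\int_{\{0\text{ is marked}\}}\varphi\,d\QQ
\qquad\text{for shift-invariant }\varphi\ge0.
\end{equation}
In particular, $\MM$ does not depend on the selection and is $\Gamma$-invariant. A path has ends
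$\gamma^-\in\check B$ and $\gamma^+\in B$. The image $\theta'$ of $\MM$ under the map
$\gamma\mapsto(\gamma^-,\gamma^+)$ is $\Gamma$-invariant and has the same null sets as
$\check\nu\times\nu$.

Take $r\ge M$ in Section~\ref{sec:shadows}. Write $U=U_1$, $\check U=\check U_1$ and
$W=\{y\in\Gamma\mid yo\in V_1\}$. Any two points of $V_1$ have Gromov product at least
$R-r-\delta\ge M$, so $\varrho\le M$ on $W\times W$ by (T3). By (T1) there is then a constant
$M_1$ such that
\begin{equation}\label{eq:far}
\varrho(y,y')\ge\|a\|/M-M_1\qquad\text{for }a\in A,\ y\in W,\ y'\in aW.
\end{equation}
Let $A'$ be the cofinite subset of $A$ on which the right-hand side exceeds $M$. For $a\in A'$
the sets $W$ and $aW$ are disjoint, and (T3) gives
\begin{equation}\label{eq:sep}
(yo|y'o)<M\qquad\text{for }y\in W,\ y'\in aW.
\end{equation}
Let $\Omega_a$ be the set of paths with ends in $\check U\times aU$. By \eqref{eq:deep}, such a
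path has a last visit to $W$ and later visits $aW$. Let $T\ge1$ be the time from that last visit
to the next visit to $aW$.

\begin{lemma}\label{lem:cross}
There are $C_1,\kappa>0$ such that $\MM(\Omega_a\cap\{T\ge k\})\le C_1e^{-\kappa k}$ for all
$a\in A'$ and $k\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mark}, $\MM(\Omega_a\cap\{T=k\})$ is the expected number of $h\in\Gamma$ such that
the path $(h^{-1}w_j)_j$ lies in $\Omega_a$, leaves $W$ for the last time from time $0$, and has
$T=k$. Consider such an $h$. Put $q=ho=hao$ and $L_1=\max\{|g|\mid g\in\supp\mu\}$.

We first count these elements. We have $e\in hW$ and $w_k\in haW$. So $(o|hp_1)_q\ge R-r$, and
$(o|w_ko)_q<r$ by \eqref{eq:sep}. Hence $(w_ko|hp_1)_q\le2r$. Thus $1$ is admissible for
$g=w_k^{-1}h$, and $w_k^{-1}o\in gV_1$. Lemma~\ref{lem:geom}(2) gives $|g|\le L_1k+3r$. So by
Lemma~\ref{lem:geom}(3) there are at most $N(L_1k+3r+1)$ such elements $h$.

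Next we show that it is unlikely that there is any. Let $x=w_{-n}o$ and $x'=w_no$ with $n$
large. By \eqref{eq:deep}, $(x|hp_1)_q\ge R-\delta$. Since $w_1\notin hW$, we have
$(w_1o|hp_1)_q<R-2\delta$. So $(w_1o|x)_q<R$, and therefore $(o|x)_q\le R+L_1$. In the same way,
$w_{k-1}\notin haW$ gives $(w_ko|x')_q\le R+L_1$. By \eqref{eq:sep}, both $(o|x')_q$ and
$(w_ko|x)_q$ are less than $M$. Apply the identity
\[
(x|x')_y=d(y,q)+(x|x')_q-(y|x)_q-(y|x')_q
\]
to $y=o$ and $y=w_ko$, and add. With $I_j=\liminf_n(w_{-n}o|w_no)_{w_jo}$, we get
\begin{equation}\label{eq:rare}
|w_k|\le I_0+I_k+2(R+L_1+M).
\end{equation}
By \cite[Theorem~2.6 and Proposition~2.12]{BMSS}, there are $\varepsilon,C_0,\kappa_0>0$ such
that for all $n$, $s>0$ and $y\in X$,
\[
\PP(|w_n|\le\varepsilon n)\le C_0e^{-\kappa_0n}\qquad\text{and}\qquad
\PP\big((w_no|y)\ge s\big)\le C_0e^{-\kappa_0s}.
\]
The second bound, independence and Fatou's lemma give $\PP(I_j>s)\le C_0e^{-\kappa_0s}$ for all
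$j$. So the event \eqref{eq:rare}, which does not depend on $a$, has probability exponentially
small in $k$. Multiply by the bound on the number of elements $h$ and sum over $k$.
\end{proof}

The lemma shows that $\theta'(\check U\times aU)<\infty$, so the density of $\theta'$ is finite
on a set of positive measure. By ergodicity, $\theta'$ is a constant multiple of $\theta$.
Rescaling $\QQ$ and $\MM$, we assume that $\theta'=\theta$. We write
$\EE[\,\cdot\mid\eta,\xi]$ for the conditional expectation under $\MM$ given the two ends.

Let $n_0(\gamma)$ be the number of $j$ with $\gamma_j\in C$ and $\gamma_{j+1}=\gamma_j$. Let
$n_1(\gamma)$ be the number of $j$ with $\gamma_j\in C$ and $\gamma_{j+1}=\gamma_jt$. Both are
finite a.e., because $C$ fixes $o$. Put $n_*=\min\{n_0,n_1\}$. The next lemma exchanges the two
kinds of step, much as in Kesten's ratio limit theorem for self-avoiding walks \cite{Ke}.

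\begin{lemma}\label{lem:switch}
For a.e.\ $(\eta,\xi)$,
\[
\sigma_t(\eta,\xi)+\sigma_{t^{-1}}(\eta,\xi)\ge2\log\EE\Big[\frac{n_*}{n_*+1}\Bigm|\eta,\xi\Big].
\]
\end{lemma}

\begin{proof}
Replace $\gamma_j$ by $t\gamma_j$ for all $j\ge1$. Since $t$ is central in $C$, this is a
bijection of $S_0=\{\gamma_0\in C,\ \gamma_1=\gamma_0\}$ onto
$S_1=\{\gamma_0\in C,\ \gamma_1=\gamma_0t\}$ that changes only one increment. It multiplies
$\QQ$ by $\mu(t)/\mu(e)$. It lowers $n_0$ by one, raises $n_1$ by one, and replaces $\gamma^+$
by $t\gamma^+$. For $\varphi\ge0$ on $\check B\times B$, two applications of \eqref{eq:mark}
give
\begin{align*}
\mu(t)\int\varphi(\gamma^-,\gamma^+)\frac{n_0}{n_1+1}\,d\MM
&=\mu(e)\int_{S_1}\frac{\varphi(\gamma^-,t^{-1}\gamma^+)}{n_1}\,d\QQ\\
&\le\mu(e)\int\varphi(\eta,t^{-1}\xi)\,d\theta=\mu(e)\int\varphi\,e^{\sigma_t}\,d\theta.
\end{align*}
This calculation, and the same one for the inverse bijection, show that
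\[
e^{\sigma_t}\ge\frac{\mu(t)}{\mu(e)}\,\EE\Big[\frac{n_0}{n_1+1}\Bigm|\eta,\xi\Big],\qquad
e^{\sigma_{t^{-1}}}\ge\frac{\mu(e)}{\mu(t)}\,\EE\Big[\frac{n_1}{n_0+1}\Bigm|\eta,\xi\Big].
\]
Multiply these and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:loops}
Let $Y$ be a finite union of cosets $Cy$, and let $n_Y(\gamma)$ be the number of visits of
$\gamma$ to $Y$. For every $\varepsilon>0$ there is $J$ such that a.e.
\[
\EE\big[(n_*+1)^{-1}\unb_{\{n_Y\ge J\}}\bigm|\eta,\xi\big]\le\varepsilon.
\]
\end{lemma}

\begin{proof}
At each $y\in Y$ choose a loop of positive probability that contains a step counted by $n_0$ and
a step counted by $n_1$. By $C$-invariance we can arrange that all these loops have length at
most $l$ and probability at least $\alpha>0$.

The set $Yo$ is bounded, so almost every path that meets $Y$ has a first visit to it. Select
that time. By (B1), given the past up to that time and given $\gamma^+=\xi$, the future is the
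Markov chain with transition probabilities $\mu(g^{-1}h)K(h,\xi)/K(g,\xi)$. The factors $K$
cancel around a loop. So at every $l$th visit to $Y$, the chain next follows the chosen loop with
conditional probability at least $\alpha$, and these trials occupy disjoint time intervals. The
conditional expectation is therefore at most the mean of $(1+b)^{-1}$, where $b$ is binomial
with parameters $\lfloor J/l\rfloor$ and $\alpha$. This tends to $0$ as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
We know that $\Delta\ne0$. Suppose that $\Delta=b\Z$ with $b>0$. By Lemma~\ref{lem:split},
$\sigma_t+\sigma_{t^{-1}}\in b\Z$ a.e. Let $E$ be the set where this sum is negative, and put
$\varepsilon=(1-e^{-b/2})/2$. Lemma~\ref{lem:switch} gives
$\EE[(n_*+1)^{-1}\mid\eta,\xi]\ge2\varepsilon$ on $E$. So for $Y$ and $J$ as in
Lemma~\ref{lem:loops}, the event $\{n_Y<J\}$ has conditional probability at least $\varepsilon$
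on $E$. Hence for $a\in A'$,
\begin{equation}\label{eq:bad}
\theta\big(E\cap(\check U\times aU)\big)\le\varepsilon^{-1}\MM(\Omega_a\cap\{n_Y<J\}).
\end{equation}

Let $L$ be a large integer. By (T2), we can choose $Y$ so that $\varrho(y,yg)\le M$ whenever
$y\notin Y$ and $g\in\supp\mu^l$ with $l\le L$. For $y\in Y$ the same quantity is at most some
constant $M_L$, by $C$-invariance. Take a path in $\Omega_a$, and cut its crossing from $W$ to
$aW$ into $\lceil T/L\rceil$ blocks of at most $L$ steps. If $n_Y<J$, then \eqref{eq:far} gives
\[
\|a\|/M-M_1\le M(T/L+1)+JM_L.
\]
By \eqref{eq:bad} and Lemma~\ref{lem:cross}, there is $C_L$ independent of $a$ with
\begin{equation}\label{eq:super}
\theta\big(E\cap(\check U\times aU)\big)\le C_Le^{-\kappa L\|a\|/M^2}.
\end{equation}
Also, $\varrho(y,yg)$ is bounded for $y\in\Gamma$ and $g\in\supp\mu$. So by \eqref{eq:far}, the
minimum of $T$ over all of $\Omega_a$ tends to infinity with $\|a\|$. Lemma~\ref{lem:cross} gives
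\begin{equation}\label{eq:decay}
\theta(\check U\times aU)\to0\qquad\text{as }a\to\infty\text{ in }A.
\end{equation}

Now put $\Theta_a=\Theta e^{\sigma_a}$, so that
$\Theta_a(\eta,\xi)=\Theta(\eta,a\xi)K(a^{-1},\xi)$. For measurable $D\subseteq\check B\times B$,
\begin{equation}\label{eq:change}
\theta\big(D\cap(\check U\times aU)\big)
=\int_{\check U\times U}\unb_D(\eta,a\xi)\,\Theta_a(\eta,\xi)\,d\check\nu(\eta)\,d\nu(\xi).
\end{equation}
By \eqref{eq:harnack} and nondegeneracy, there is $L_0$, depending only on $\mu$, such that
$\Theta_a\ge G(e,e)^{-1}e^{-L_0\|a\|}$. So \eqref{eq:super} and \eqref{eq:change} give
\[
(\check\nu\times\nu)\{(\eta,\xi)\in\check U\times U\mid(\eta,a\xi)\in E\}
\le G(e,e)\,C_L\,e^{(L_0-\kappa L/M^2)\|a\|}.
\]
Balls in $\Gamma$ grow at most exponentially, so for large $L$ this is summable over $a\in A'$.
By the Borel--Cantelli lemma, for a.e.\ $(\eta,\xi)\in\check U\times U$ only finitely many
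$a\in A$ satisfy $(\eta,a\xi)\in E$. By \eqref{eq:decay}, \eqref{eq:change} and Fatou's lemma,
a.e.\ such pair also satisfies
\begin{equation}\label{eq:liminf}
\liminf_{k\to+\infty}\Theta_{t^ka}(\eta,\xi)=\liminf_{k\to-\infty}\Theta_{t^ka}(\eta,\xi)=0
\qquad\text{for all }a\in A.
\end{equation}

Fix a pair with both properties, at which \eqref{eq:cocycle} holds. Since
$[A:\langle t\rangle]=\infty$, there is $a\in A$ with $(\eta,t^ka\xi)\notin E$ for all $k\in\Z$.
By \eqref{eq:cocycle}, the second difference of $k\mapsto\log\Theta_{t^ka}(\eta,\xi)$ is
$(\sigma_t+\sigma_{t^{-1}})(\eta,t^ka\xi)\ge0$. So this function is convex on $\Z$. By
\eqref{eq:liminf} it is unbounded below in both directions, which is impossible.
\end{proof}

\section{Type classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prp:naim} and~\ref{prp:finite}. Part (2) follows from
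Proposition~\ref{prp:periods} and Theorem~\ref{thm:S}; the factors are injective by (B2). For
(3) we check the hypotheses of Theorem~\ref{thm:twist}.

\emph{Case} (a). Let $X$ be the curve graph of the surface $\Sigma$. It is hyperbolic and
unbounded \cite{MM1}, and the action is acylindrical \cite{Bo}. Let $o$ be a nonseparating curve
if the genus is positive, and a curve enclosing two punctures otherwise. Then
$\Sigma\setminus o$ has exactly one component $\Sigma'$ that is not a pair of pants. Let $C$ be
the stabiliser of $o$, let $t$ be the Dehn twist about $o$, and let $s\in C$ be pseudo-Anosov on
$\Sigma'$. Then $t$ is central in $C$, and we take $A=\langle s,t\rangle\cong\Z^2$. Fix a
complete clean marking $\mathfrak m$ whose base contains $o$, and put
\[
\varrho(y,y')=d_o(y\mathfrak m,y'\mathfrak m)+d_{\Sigma'}(y\mathfrak m,y'\mathfrak m).
\]
Here $d_o$ and $d_{\Sigma'}$ are the diameters of the unions of the projections \cite{MM2} to
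the curve graphs of the annulus around $o$ and of $\Sigma'$.

On the curve graph of $\Sigma'$, the element $t$ acts trivially and $s$ is loxodromic
\cite{MM1}. On that of the annulus, $t$ is loxodromic. So for $a=s^nt^k$ the second term of
$\varrho(e,a)$ is at least $\varepsilon|n|-O(1)$ for some $\varepsilon>0$, and the first is at
least $|k|-O(|n|+1)$. This gives (T1).

There is a constant such that, for any two markings, only finitely many subsurfaces have
projection distance exceeding it \cite[Section~6]{MM2}. We have
\[
\varrho(y,yg)=d_{y^{-1}o}(\mathfrak m,g\mathfrak m)+d_{y^{-1}\Sigma'}(\mathfrak m,g\mathfrak m),
\]
and each of $y^{-1}o$ and $y^{-1}\Sigma'$ determines the coset $Cy$. This gives (T2).

If $(yo|y'o)\ge3$, then every vertex of a geodesic from $yo$ to $y'o$ is at distance at least
$3$ from $o$, so it cuts both subsurfaces. By the bounded geodesic image theorem
\cite[Theorem~3.1]{MM2}, the projections of such a geodesic have uniformly bounded diameter.
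The projections of $y\mathfrak m$ and $y'\mathfrak m$ are uniformly bounded sets containing
those of $yo$ and $y'o$. This gives (T3).

\emph{Case} (b). Let $P$ be the peripheral subgroup in question. Let $X$ be the coned-off Cayley
graph, with $o$ the cone vertex of $P$. The graph is hyperbolic and unbounded, and the action is
acylindrical by \cite[Proposition~5.2]{Os}. Let $A=C$ be a finite-index subgroup of $P$ with a
central element $t$ of infinite order. Choose a $P$-equivariant closest-point projection
$\operatorname{pr}\colon\Gamma\to P$ for the word metric, and put
$\varrho(y,y')=\|\operatorname{pr}(y)^{-1}\operatorname{pr}(y')\|$. Then (T1) is clear.

We use two properties of these projections from \cite{Si}. First, balls in $\Gamma$ that miss
$P$ have uniformly bounded projections. The elements within distance $\|g\|$ of $P$ form
finitely many cosets $Cy$, so this gives (T2). Second, if $\varrho(y,y')$ is large enough, then
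every geodesic of $X$ from $y$ to $y'$ passes within a uniformly bounded distance of $o$. Since
$y$ is adjacent to $yo$, this gives (T3).
\end{proof}

\begin{remark}
Suppose that $\Lambda\ne\R$, and let $v$ be as in Theorem~\ref{thm:S}. The Radon--Nikodym
cocycle of $e^v\nu$ takes values in $\exp\Lambda$, and its kernel is ergodic because
$\Per(B)=\Lambda$. So after this change of measure the Connes invariant is the essential range
of the cocycle, as in \cite[Corollary~4.2]{LLNSW}.
\end{remark}

\begin{remark}
Finite entropy was used only in Proposition~\ref{prp:finite}, and we make no claim about
measures of infinite entropy. Finite support was used only in Section~\ref{sec:twist}. Outside
the scope of Theorem~\ref{thm:twist} we have a formula for $\Delta$, but no general criterion
for deciding whether $\Delta=\R$.
\end{remark}

We close with two examples, which show that the two groups can differ and that one subgroup of
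rank two can force type $\III_1$.

\begin{example}
For the simple random walk on the free group $F_d$, we have $G(g,h)=G(e,e)q^{-\|g^{-1}h\|}$ with
$q=2d-1$. So $\sigma_g$ takes values in $(\|g\|+2\Z)\log q$, and for a generator $g$ it takes
both values $\pm\log q$ with positive probability. Hence $\Lambda=\Z\log q$ and
$\Delta=2\Z\log q$. The type is $\III_{1/q}$ and the stable type is $\III_{1/q^2}$, in agreement
with \cite{RR} and the example in the introduction of \cite{LB}.
\end{example}

\begin{example}
By contrast, Theorem~\ref{thm:main}(3b) shows that every finitely supported nondegenerate walk on
$\Z^2*\Z$ has stable type $\III_1$. The same holds for the fundamental group of any noncompact
finite-volume hyperbolic manifold of dimension at least three, since its cusp groups are
virtually abelian of rank at least two.
\end{example}

\end{document}
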